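\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\crefname{claim}{Claim}{Claims}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}

\title{A limit theorem for Tur\'an systems of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Tur\'an number $T(n,k,r)$ is the least size of a family of $r$-subsets of $[n]$ such that every $k$-subset contains one of them. Double counting gives $T(n,k,r)\ge\binom nr/\binom kr$. Pikhurko proved that for $k=r+R$ with $R$ fixed, this bound is tight up to a constant factor.

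We show that the factor converges. For every $R\ge1$ there is a constant $\tau_R$ such that $T(n,r+R,r)=(\tau_R+o(1))\binom nr/\binom{r+R}{R}$ whenever $r$ and $n/r$ tend to infinity. We also study the case $R=1$, where we prove $\tau_1<1.99$, improving Pikhurko's constant $4.911$. Both results come from the zero set of a random linear dependency.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge k>r\ge0$ be integers. A \emph{Tur\'an $(n,k,r)$-system} is a family of $r$-subsets of $[n]$, called \emph{edges}, such that every $k$-subset of $[n]$ contains an edge. How sparse can such a family be?

This question goes back to Tur\'an \cite{Turan}, who answered it for $r=2$. The optimal density is not known for any pair $k>r\ge3$; see the surveys \cite{deCaen94,Sid95}. This note concerns the regime where $k-r$ is fixed and $r$ is large.

Write $T(n,k,r)$ for the least number of edges in a Tur\'an $(n,k,r)$-system, and set
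\[
t(k,r):=\lim_{n\to\infty}\frac{T(n,k,r)}{\binom nr}.
\]
Deleting a random vertex from an optimal system shows that the ratio is non-decreasing in $n$, so the limit exists. The Tur\'an density of the complete $r$-graph on $k$ vertices is $1-t(k,r)$. A random $k$-set contains at least one edge, and hence $t(k,r)\ge1/\binom kr$.

For $k=r+1$, de Caen \cite{deCaen83} proved that $t(r+1,r)\ge1/r$, and he conjectured in \cite{deCaen94} that $r\cdot t(r+1,r)\to\infty$. Frankl and R\"odl \cite{FR} proved the upper bound $(1+o(1))\ln r/r$, and Sidorenko \cite{Sid97} halved it. The conjecture was disproved by the following result.

\begin{proposition}[Pikhurko \cite{Pik}]\label{prop:pik}
For every $R\ge1$, the sequence $\binom{r+R}{R}t(r+R,r)$ is bounded in $r$. For $R=1$, it is at most $4.911$ when $r$ is sufficiently large.
\end{proposition}

This determines the order of magnitude of $t(r+R,r)$, and leaves open whether it has an asymptotic formula. Our main result shows that it does. Moreover, the same formula holds for the finite Tur\'an numbers as soon as $n$ is superlinear in $r$.

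\begin{theorem}\label{thm:main}
For every integer $R\ge1$, the limit
\[
\tau_R:=\lim_{r\to\infty}\binom{r+R}{R}\,t(r+R,r)
\]
exists and is finite. Furthermore, if $r\to\infty$ and $n/r\to\infty$, then
\[
T(n,r+R,r)=(\tau_R+o(1))\,\frac{\binom nr}{\binom{r+R}{R}}.
\]
\end{theorem}

The proof turns Tur\'an systems of small uniformity into bounds on $\tau_R$. Our second result carries this out for $R=1$.

\begin{theorem}\label{thm:one}
We have $1\le\tau_1<1.99$. Consequently, for all sufficiently large $r$,
\[
\frac1r\le t(r+1,r)\le\frac{1.99}{r}.
\]
\end{theorem}

We know of no earlier upper bound with a constant below $4$. We do not determine the value of $\tau_R$ for any $R$, and it remains open whether $\tau_1=1$.

Our approach resembles the work of Chao, Xu, and Zakharov \cite{CXZ} on affine subspace statistics. They show that a union of fibers of a linear map, a construction from \cite{AAG}, is optimal to first order for meeting a random flat in a prescribed even number of points. In that construction, a flat can be exceptional only when a nonzero dual vector witnesses a drop in rank. Their proof captures the exceptional density by counting the configurations with a single witness, which they call nice. It also shows that the limit is already visible in an ambient space only slightly larger than the flat. In our setting, the analogous exceptional sets supply our edges.

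To see how, let $R=1$ and label the vertices by random vectors of $\F_q^r$, where $q$ is of order $r$. A typical $(r+1)$-set $S$ has a single linear dependency $w$, and $S\setminus\{x\}$ is dependent exactly when $w_x=0$. The number of such $x$ is asymptotically Poisson, as it would be for independent random edges. The gain is that $S\setminus\{x\}$ still contains the support of $w$, so it determines all the other zeros of $w$. The dependent subsets of $S$ can therefore agree on which of them are edges, by consulting a Tur\'an system of bounded uniformity on the zero set.

Linear algebra over finite fields has been used for Tur\'an problems before, notably by de Caen, Kreher, and Wiseman \cite{DKW} and by Ellis, Ivan, and Leader \cite{EIL}. We use two further ideas from elsewhere. The recursion that repairs the uncovered sets (\cref{lem:repair}) is Pikhurko's \cite{Pik}, and the passage to finite $n$ uses correlated sampling \cite{Broder,Hol}.

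\subsection{Paper Organization}
\cref{sec:prelim} contains the repair step and some facts on random linear maps. \cref{thm:main} is proved in \cref{sec:general}, and \cref{thm:one} in \cref{sec:one}.

\section{Preliminaries}\label{sec:prelim}

Fix $R\ge1$, and for $j\ge0$ write
\[
t_j:=t(j+R,j),\qquad \mu_j:=\binom{j+R}{R}t_j.
\]
Thus $t_0=1$ and $\mu_j\ge1$. Our constructions take place on the ordered vertex set $[n]$, where $n$ is arbitrarily large in terms of the other parameters.

Let $\cT_j$ be the image of a smallest Tur\'an $(n,j+R,j)$-system under a uniformly random permutation of $[n]$. Every $(j+R)$-set contains a member of $\cT_j$, and every $j$-set $f$ satisfies
\begin{equation}\label{eq:Tj}
\P[f\in\cT_j]\le t_j.
\end{equation}
Each construction below uses fresh copies of these families, independent of its other random choices. Conversely, to prove $t_j\le p$ it suffices to give, for all large $n$, a random Tur\'an $(n,j+R,j)$-system that contains each $j$-set with probability at most $p$.

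For example, take a $(j+1)$-set as an edge if deleting its least element leaves a member of $\cT_j$. This gives a Tur\'an $(n,j+1+R,j+1)$-system, so
\begin{equation}\label{eq:mono}
t_{j+1}\le t_j.
\end{equation}

\subsection{Covers with holes}

It is convenient to build families that miss a few sets and to repair them afterwards.

\begin{definition}
An \emph{$(m,d,\delta)$-cover} consists of a random family $\cG$ of $m$-subsets of $[n]$, for each large $n$, with the following two properties. Each $m$-set lies in $\cG$ with probability at most $d$. Each $(m+R)$-set is a \emph{hole}, meaning that it contains no member of $\cG$, with probability at most $\delta$.
\end{definition}

The next lemma is the recursion of \cite{Pik}, where it is applied to a binomial random family. We include the proof.

\begin{lemma}\label{lem:repair}
If there is an $(m,d,\delta)$-cover and $r\ge m+R$, then $t_r\le d+\delta\,t_{r-m-R}$.
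\end{lemma}

\begin{proof}
Take an $r$-set as an edge in each of the following cases:
\begin{itemize}
\item its first $m$ elements form a member of $\cG$;
\item its first $m+R$ elements form a hole, and its other elements form a member of $\cT_{r-m-R}$.
\end{itemize}
By \eqref{eq:Tj}, each $r$-set is an edge with probability at most $d+\delta\,t_{r-m-R}$.

Let $S$ be an $(r+R)$-set, and let $P$ consist of its first $m+R$ elements. If $P$ contains some $g\in\cG$, then $g\cup(S\setminus P)$ is an edge of the first kind. Otherwise $P$ is a hole. The set $S\setminus P$ has $r-m$ elements, so it contains some $f\in\cT_{r-m-R}$, and $P\cup f$ is an edge of the second kind.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $c\ge0$ and $0<\delta<1$. Suppose that for each $m$ in an infinite set $M$ there is an $(m,d_m,\delta_m)$-cover, where
\[
\binom{m+R}{R}d_m\le c+o(1)\qquad\text{and}\qquad\delta_m\le\delta+o(1).
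\]
Suppose also that $M$ contains all large integers, or that $\mu_r$ has a finite limit. Then
\[
\limsup_{r\to\infty}\mu_r\le\frac{c}{\bigl(1-\delta^{1/(R+1)}\bigr)^{R+1}}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=\delta^{1/(R+1)}$. Let $r\to\infty$ and $m\in M$ with $m/r\to1-\gamma$, and put $r'=r-m-R$, so that $r'/r\to\gamma$. Multiply the inequality of \cref{lem:repair} by $\binom{r+R}{R}$. Since $\delta\gamma^{-R}=\gamma$, we obtain
\begin{equation}\label{eq:recursion}
\mu_r\le\frac{c}{(1-\gamma)^R}+o(1)+(\gamma+o(1))\,\mu_{r'}.
\end{equation}
If $M$ contains all large integers, take $m=\lfloor(1-\gamma)r\rfloor$. Then \eqref{eq:recursion} holds for all large $r$. As $\gamma<1$ and $r'<r$, induction shows that $\mu_r$ is bounded, and we take the limit superior in \eqref{eq:recursion}. If instead $\mu_r$ has a finite limit, take $r=\lceil m/(1-\gamma)\rceil$ and let $m\to\infty$ in $M$. In both cases $(1-\gamma)\limsup\mu_r\le c(1-\gamma)^{-R}$.
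\end{proof}

\subsection{Kernels of random linear maps}

We need three standard facts.

\begin{lemma}\label{lem:kernel}
Let $\phi:U\to U'$ be a uniformly random linear map between finite-dimensional vector spaces over $\F_q$.
\begin{enumerate}
\item Each nonzero $w\in U$ lies in $\ker\phi$ with probability $1/|U'|$.
\item Conditional on $\ker\phi\ne0$, a uniformly random nonzero element of $\ker\phi$ is uniformly distributed on $U\setminus\{0\}$.
\item If $\dim U=\dim U'=D$, then $\ker\phi=0$ with probability $\prod_{i=1}^D(1-q^{-i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\phi(w)$ is uniform in $U'$. For (2), the law of $\ker\phi$ is invariant under $\operatorname{GL}(U)$, which is transitive on $U\setminus\{0\}$. For (3), reveal the images of a basis one at a time. Each must avoid the span of the previous ones.
\end{proof}

\section{The general case}\label{sec:general}

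The following estimate bounds $\mu_r$ for large $r$ by a Poisson average of the densities $t_j$. We will deduce convergence by concentrating this average near a favorable value of $j$.

\begin{proposition}\label{prop:poisson}
Let $\lambda>0$, let $J\sim\Poi(\lambda)$, and put $\delta=\P[J<R]$. Then
\[
\limsup_{r\to\infty}\mu_r\le\frac{\lambda^R}{R!}\cdot\frac{\E\,t_J}{\bigl(1-\delta^{1/(R+1)}\bigr)^{R+1}}.
\]
\end{proposition}

\begin{proof}
By the prime number theorem, we can choose primes $q=q(m)$ with $m/q\to\lambda$ as $m\to\infty$. Give the vertices $x\in[n]$ independent uniform labels $v_x\in\F_q^{m+R-1}$. A \emph{dependency} of a set $X\subseteq[n]$ is a nonzero vector $w\in\F_q^X$ in the kernel of the map
\[
\phi_X:\F_q^X\longrightarrow\F_q^{m+R-1},\qquad w\longmapsto\sum_{x\in X}w_xv_x.
\]
This is a uniformly random linear map. Write $Z(w):=\{x\in X:w_x=0\}$ for the zero set of $w$.

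\begin{definition}
An $m$-set is \emph{nice} if it has a dependency $w$ with $Z(w)\in\cT_{|Z(w)|}$.
\end{definition}

Let $\cG$ be the family of nice sets. The next two claims bound its density and the probability of a hole.

\begin{claim}\label{claim:density}
Each $m$-set is nice with probability at most
\[
d_m:=\frac{q^{1-R}}{q-1}\,\E\,t_{J_m},\qquad\text{where }J_m\sim\Bin(m,1/q).
\]
\end{claim}

\begin{proof}
Scalar multiples of a dependency have the same zero set, so we take a union bound over one-dimensional subspaces. For $0\le j<m$, exactly $\binom mj(q-1)^{m-j-1}$ of them are spanned by a vector $w$ with $j$ zeros. By \cref{lem:kernel}(1), such a vector is a dependency with probability $q^{-(m+R-1)}$. Independently, $Z(w)\in\cT_j$ with probability at most $t_j$. The total is at most
\[
\sum_{j=0}^{m-1}\binom mj(q-1)^{m-j-1}q^{-(m+R-1)}t_j
\le\frac{q^{1-R}}{q-1}\sum_{j=0}^{m}\binom mj\Bigl(\frac1q\Bigr)^{j}\Bigl(1-\frac1q\Bigr)^{m-j}t_j=d_m.\qedhere
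\]
\end{proof}

\begin{claim}\label{claim:holes}
Each $(m+R)$-set is a hole with probability at most
\[
\delta_m:=\frac{\P[\Bin(m+R,1/q)<R]}{1-q^{-(m+R)}}.
\]
\end{claim}

\begin{proof}
Let $P$ be an $(m+R)$-set. Its labels lie in a space of dimension $m+R-1$, so it has a dependency. Choose one, say $w$, uniformly at random. By \cref{lem:kernel}(2), $w$ is uniform on $\F_q^P\setminus\{0\}$. Hence $|Z(w)|<R$ with probability $\delta_m$.

Suppose instead that $|Z(w)|=j+R$ for some $j\ge0$. Then $Z(w)$ contains some $f\in\cT_j$. The set
\[
e:=(P\setminus Z(w))\cup f
\]
has $m$ elements and contains the support of $w$. The restriction of $w$ to $e$ is therefore a dependency of $e$, and its zero set is $f$. Thus $e$ is nice, and $P$ is not a hole.
\end{proof}

We have constructed an $(m,d_m,\delta_m)$-cover for every large $m$. Both binomial distributions converge to $\Poi(\lambda)$ in total variation, and $0\le t_j\le1$. It follows that
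\[
\binom{m+R}{R}d_m\longrightarrow\frac{\lambda^R}{R!}\,\E\,t_J
\qquad\text{and}\qquad\delta_m\longrightarrow\delta.
\]
Now apply \cref{lem:limit}.
\end{proof}

For the second assertion of \cref{thm:main}, we turn a Tur\'an system on few vertices into a cover on arbitrarily many. An ordinary blow-up would need about $m^2$ labels to keep the labels of an $m$-set distinct. Correlated sampling needs only a large multiple of $m$.

\begin{proposition}\label{prop:finite}
For all $N\ge m+R$, there is an $(m,d,\delta)$-cover with
\[
d=\frac{T(N,m+R,m)}{\binom Nm}\qquad\text{and}\qquad\delta=\frac{R(m+R)}{N}.
\]
\end{proposition}

\begin{proof}
Let $\cD$ be a smallest Tur\'an $(N,m+R,m)$-system, and let $\pi_1,\pi_2,\ldots$ be independent uniformly random maps from $[n]$ to $[N]$. For $X\subseteq[n]$ with $|X|\le N$, let $i(X)$ be the least $i$ such that $\pi_i$ is injective on $X$. It is finite almost surely. Let $\cG$ consist of the $m$-sets $e$ with $\pi_{i(e)}(e)\in\cD$. The set $\pi_{i(e)}(e)$ is a uniformly random $m$-subset of $[N]$, so $\P[e\in\cG]=d$.

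Fix an $(m+R)$-set $P$, and let $\sigma$ be the restriction of $\pi_{i(P)}$ to $P$. Using only $\sigma$, choose an $m$-set $e\subseteq P$ with $\sigma(e)\in\cD$. Then $i(e)\le i(P)$, and if equality holds, then $e\in\cG$.

For a fixed $m$-set $e'\subseteq P$, we have
\[
\P[i(e')<i(P)]=\P[\pi_1\text{ is not injective on }P\mid\pi_1\text{ is injective on }e']\le\frac{R(m+R)}{N}.
\]
The event $i(e')<i(P)$ is determined by $i(P)$ and the maps $\pi_i$ with $i<i(P)$, and $\sigma$ is independent of these. The same bound therefore holds for the set $e$ that we chose, and so $P$ is a hole with probability at most $\delta$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Put $\underline\mu=\liminf_j\mu_j$, which is finite by \cref{prop:poisson}. Let $j\to\infty$ along a sequence with $\mu_j\to\underline\mu$, and apply \cref{prop:poisson} with $\lambda=j+j^{2/3}$. The Poisson tail bound $\P[J\le\lambda-x]\le e^{-x^2/(2\lambda)}$ gives
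\[
\delta\le\P[J<j]\le e^{-j^{1/3}/4}\qquad\text{for }j\ge R.
\]
By \eqref{eq:mono}, we have $\E\,t_J\le t_j+\P[J<j]$. Since $\lambda^R/R!=(1+o(1))\binom{j+R}{R}$, it follows that
\[
\limsup_{r\to\infty}\mu_r\le(1+o(1))\left(\mu_j+\binom{j+R}{R}e^{-j^{1/3}/4}\right)=\underline\mu+o(1).
\]
Hence $\mu_r$ converges to a finite limit $\tau_R$.

Next, fix an integer $C>R$ and put
\[
c(C):=\liminf_{m\to\infty}\binom{m+R}{R}\frac{T(Cm,m+R,m)}{\binom{Cm}{m}}\le\tau_R.
\]
Let $M$ be a sequence along which this limit inferior is attained. \cref{prop:finite} with $N=Cm$ supplies covers satisfying the hypotheses of \cref{lem:limit}, with $c=c(C)$ and $\delta=R/C$. Therefore
\[
c(C)\ge\Bigl(1-(R/C)^{1/(R+1)}\Bigr)^{R+1}\tau_R.
\]
If $r\to\infty$ and $n/r\to\infty$, then eventually $n\ge Cr$, and monotonicity in $n$ gives
\[
c(C)-o(1)\le\binom{r+R}{R}\frac{T(n,r+R,r)}{\binom nr}\le\mu_r=\tau_R+o(1).
\]
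Letting $C\to\infty$ completes the proof.
\end{proof}

\section{The $R=1$ case}\label{sec:one}

In this section $R=1$, so that $t_j=t(j+1,j)$. \cref{prop:poisson} now reads
\begin{equation}\label{eq:one}
\tau_1\le\frac{\lambda\,\E\,t_J}{(1-e^{-\lambda/2})^2},\qquad J\sim\Poi(\lambda).
\end{equation}
The trivial bound $t_j\le1$ with $\lambda=2.51$ already recovers the constant $4.911$ of \cref{prop:pik}. To do better, we use the known bounds
\begin{equation}\label{eq:small}
t_2\le\frac12,\qquad t_3\le\frac49,\qquad t_4\le\frac5{16}.
\end{equation}
The first two come from Tur\'an's constructions and the third is due to Giraud \cite{Giraud}; see \cite{Sid95} for all three. We need two more small cases, for which we make no claim of novelty or optimality.

\begin{lemma}\label{lem:six}
We have $t_6<0.235$.
\end{lemma}

\begin{proof}
We use the Steiner system $S(5,8,24)$ of Witt \cite{Witt}. It consists of $759$ eight-element subsets of $[24]$, called blocks, such that each $5$-set lies in exactly one block. A $7$-set cannot meet two blocks in at least six points each, since those blocks would share five points. The number of $7$-sets that meet some block in at least six points is thus
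\[
759\,(8+28\cdot16)=346104=\binom{24}{7}.
\]
Consequently, the family $\cD$ of $6$-sets contained in a block is a Tur\'an $(24,7,6)$-system. Its density is $759\cdot28/\binom{24}{6}=3/19$.

Give the vertices of $[n]$ independent uniform labels in $[24]$, and fix a linear order on the pairs of vertices. A $6$-set with distinct labels is an edge if its labels form a member of $\cD$. Any other $6$-set is an edge if deleting its first pair with equal labels leaves a member of $\cT_4$.

A $7$-set $S$ with distinct labels contains an edge of the first kind. Otherwise, let $\{x,y\}$ be the first pair in $S$ with equal labels, and choose $f\in\cT_4$ inside $S\setminus\{x,y\}$. Then $\{x,y\}$ is also the first such pair in $f\cup\{x,y\}$, so this set is an edge.

Six labels are distinct with probability $p=23\cdot22\cdot21\cdot20\cdot19/24^5>0.507$. Hence
\[
t_6\le p\cdot\frac3{19}+(1-p)\cdot\frac5{16}<0.235.\qedhere
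\]
\end{proof}

The second case is a binary version of the construction in \cref{prop:poisson}. Here parity forces a dependency to have a zero, so no holes arise.

\begin{lemma}\label{lem:ten}
We have $t_{10}<0.208$.
\end{lemma}

\begin{proof}
Give the vertices independent uniform labels in $\F_2^9$, and independently choose a uniformly random linear order on the subsets of $[n]$. Call a nonempty set \emph{null} if it has even size and its labels sum to zero. A $10$-set $e$ is an edge if it has a null subset and its first null subset $C$ satisfies $e\setminus C\in\cT_{10-|C|}$.

Let $S$ be an $11$-set. Its subsets of even size form a $10$-dimensional space over $\F_2$, so $S$ has a null subset. Let $C$ be the first one. Since $|S|$ is odd, $C\ne S$, and so $S\setminus C$ contains some $f\in\cT_{10-|C|}$. The set $C$ is also the first null subset of $C\cup f$, which is therefore an edge.

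Now fix a $10$-set $e$. Summing labels defines a uniformly random linear map from the $9$-dimensional space of even subsets of $e$ to $\F_2^9$. By \cref{lem:kernel}(3), $e$ has a null subset with probability
\[
1-\prod_{i=1}^9(1-2^{-i})<0.712.
\]
Conditional on this event, \cref{lem:kernel}(2) shows that the first null subset is uniform among the $511$ nonempty even subsets of $e$. Using \eqref{eq:mono}, \eqref{eq:small} and \cref{lem:six}, we get
\[
t_{10}\le0.712\cdot\frac{45t_8+210t_6+210t_4+45t_2+t_0}{511}
\le0.712\cdot\frac{149.05}{511}<0.208.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:one}]
The lower bounds follow from $t(r+1,r)\ge1/r$ \cite{deCaen83}. For the upper bound, take $\lambda=6$ in \eqref{eq:one}. By \eqref{eq:mono}, \eqref{eq:small} and the two lemmas, the terms of $\E\,t_J=e^{-6}\sum_j t_j6^j/j!$ satisfy the following upper bounds.
\[
\begin{array}{c|cccccc}
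j&0,1&2&3&4,5&6,\ldots,9&\ge10\\\hline
\sum 6^j/j!&7&18&36&118.8&189.78&33.86\\
t_j&1&1/2&4/9&5/16&0.235&0.208
\end{array}
\]
The column products sum to less than $120.77$, and $e^6>403.42$. Thus $\E\,t_J<0.2994$. Since $(1-e^{-3})^2>0.9029$, we conclude that
\[
\tau_1<\frac{6\cdot0.2994}{0.9029}<1.99.\qedhere
\]
\end{proof}

\end{document}
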